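\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\CI}{\langle\mathcal{CI}\rangle}
\newcommand{\bott}{\mathsf b}
\newcommand{\Cs}{C_{\mathrm s}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Invariant C*-diagonals]{Invariant C*-diagonals for group actions on Kirchberg algebras}
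\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L55; Secondary 46L80, 19K35}

\begin{document}

\begin{abstract}
Barlak and Li asked which actions of amenable groups on classifiable C*-algebras preserve a Cartan subalgebra. We answer this for outer actions on Kirchberg algebras. Up to cocycle perturbation, such an action preserves a Cartan subalgebra if and only if it preserves a C*-diagonal, and this happens if and only if its restrictions to finite cyclic subgroups lie in the equivariant bootstrap class. For finite groups no perturbation is needed.

As a consequence, we remove the UHF absorption hypothesis from Barlak and Li's characterisation of the UCT for crossed products by approximately representable actions of finite cyclic groups, and we extend it to strongly approximately inner actions.

The main new tool is that every action in the equivariant bootstrap class is equivariantly $KK$-equivalent to an action on a Fell algebra.
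\end{abstract}

\maketitle

\section{Introduction}

A separable C*-algebra satisfies the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS} precisely when it is $KK$-equivalent to a commutative one. It is unknown whether all separable nuclear C*-algebras do. Cartan subalgebras give this homological condition a geometric meaning. Extending work of Tu \cite{Tu}, Barlak and Li proved that a separable nuclear C*-algebra with a Cartan subalgebra satisfies the UCT \cite{BL1}. Conversely, Cartan subalgebras exist in all UCT Kirchberg algebras \cite{Sp1,Ka2} and in all stably finite classifiable C*-algebras \cite{Li}. Evington and Sibbel recently showed that every UCT Kirchberg algebra even has a C*-diagonal \cite{ES1,ES2}; see also \cite{PG}.

This paper concerns the dynamical version of these results.

\begin{question}[cf.\ {\cite[Question~1.1]{BL2}}]\label{q}
When does an action of a countable amenable group on a classifiable C*-algebra leave a Cartan subalgebra invariant?
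\end{question}

The strongest answers that we know of are those of Barlak and Li. Let $\alpha$ be an outer, approximately representable action of $\Z_n$ on a unital UCT Kirchberg algebra $A$, and suppose that $A\rtimes\Z_n$ absorbs $M_{n^\infty}$. Then $\alpha$ preserves a Cartan subalgebra if and only if $A\rtimes\Z_n$ satisfies the UCT \cite[Theorem~1.2]{BL2}. They also find invariant Cartan subalgebras for Rokhlin actions of a finite group $\Gamma$ on unital UCT Kirchberg algebras, provided that the Sylow subgroups of $\Gamma$ are cyclic and the algebra absorbs $M_{|\Gamma|^\infty}$ \cite[Theorem~1.3]{BL2}. Their method uses actions that are classified by $K$-theory, together with the constructions of Spielberg \cite{Sp2} and Katsura \cite{Ka3} that realise a given action on $K$-theory.

We treat all outer actions on Kirchberg algebras. For a finite group $H$, the \emph{equivariant bootstrap class} $\fB^H$ consists of the actions that are $KK^H$-equivalent to an action on a type I C*-algebra.

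\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable discrete amenable group and $\alpha:\Gamma\curvearrowright A$ an outer action on a Kirchberg algebra. The following are equivalent:
\begin{itemize}
\item[(i)] the restriction of $\alpha$ to every finite cyclic subgroup $H$ belongs to $\fB^H$;
\item[(ii)] some cocycle perturbation of $\alpha$ preserves a C*-diagonal of $A$ which is also a Cartan subalgebra of the crossed product;
\item[(iii)] some cocycle perturbation of $\alpha$ preserves a Cartan subalgebra of $A$.
\end{itemize}
If $\Gamma$ is finite, the perturbation in {\rm(ii)} and {\rm(iii)} can be taken to be $\alpha$ itself. If $\Gamma$ is finite and abelian, these conditions are also equivalent to:
\begin{itemize}
\item[(iv)] the fixed point algebra $A^\alpha$ has a C*-diagonal which is a Cartan subalgebra of $A$.
\end{itemize}
\end{theorem}

For torsion-free $\Gamma$, condition (i) just says that $A$ satisfies the UCT. Example~\ref{ex} shows that the statement for finite groups fails without outerness, and that the perturbation cannot be avoided for infinite groups. Theorem~\ref{thm:exact} extends the result to amenable actions of exact groups.

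For the two kinds of actions studied in \cite{BL2}, condition (i) reduces to the ordinary UCT. Neither UHF absorption nor a condition on Sylow subgroups is needed, and approximate representability can be weakened.

\begin{theorem}\label{thm:cyclic}
Let $A$ be a unital Kirchberg algebra.
\begin{itemize}
\item[(a)] An outer strongly approximately inner action $\Z_n\curvearrowright A$ satisfies conditions {\rm(i)--(iv)} if and only if $A\rtimes\Z_n$ satisfies the UCT.
\item[(b)] If $A$ satisfies the UCT, then every action of a finite group on $A$ with the Rokhlin property preserves a C*-diagonal.
\end{itemize}
\end{theorem}

Two things are not achieved here. First, (i) implies that $A\rtimes H$ satisfies the UCT for all finite cyclic $H\le\Gamma$, and we do not know whether the converse holds in general. This is a problem in $KK$-theory, raised by Meyer and Nadareishvili \cite{MNa}. Second, we do not control the spectrum or the twist of our diagonals. So the Cantor spectrum and the inverse semigroup models that \cite{BL2} obtains in its setting are not generalised.

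By the classification theorem of Gabe and Szab\'o \cite{GS}, the main task is to construct one model with an invariant diagonal in each equivariant $KK$-class. We do this without computing any invariant, by means of the following result. A Fell algebra is a C*-algebra that is generated as an ideal by abelian elements.

\begin{theorem}\label{thm:fell}
An action of a countable discrete amenable group $\Gamma$ on a separable C*-algebra is $KK^\Gamma$-equivalent to an action on a Fell algebra if and only if it satisfies condition {\rm(i)}.
\end{theorem}

The Fell algebra is built by attaching cells. A mapping cone remains a Fell algebra if the attaching map has rank at most one, so the point is to represent arbitrary $K$-theory classes by such maps. We show that this is possible after enlarging the algebra by a map that is split injective in $KK$-theory. The statement is inspired by Snaith's description of $K$-theory in terms of line bundles \cite{Sn}, the induction on the rank by Miller's filtration of the unitary group \cite{Mi}, and the treatment of non-Hausdorff spectra by a construction of Kasparov and Skandalis \cite{KS}. No results of these three papers are used.

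We then pass from a Fell algebra to a Kirchberg algebra by a variant of Kumjian's Cuntz--Pimsner construction \cite{Ku2}, whose equivariant form is due to Meyer \cite{Me}. Our variant has additional relations that prescribe the class of the unit. To obtain a diagonal, we twist the correspondence by a minimal homeomorphism of Deeley, Putnam and Strung \cite{DPS}. This is the ``liberation'' technique of Evington and Sibbel \cite{ES1,ES2}.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:fell} proves Theorem~\ref{thm:fell}, and Section~\ref{sec:CP} contains the Cuntz--Pimsner construction. Theorems~\ref{thm:main} and~\ref{thm:cyclic} are proved in Section~\ref{sec:inv}.

\section{Preliminaries}\label{sec:prelim}

All C*-algebras are separable, with obvious exceptions such as multiplier algebras. Throughout, $\Gamma$ is a countable discrete group and $H$ is a finite group. Homomorphisms between $\Gamma$-algebras or $H$-algebras are equivariant unless we say otherwise. An action is \emph{outer} if no nontrivial group element is implemented by a multiplier unitary.

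\subsection{Cartan subalgebras and C*-diagonals}

A \emph{Cartan subalgebra} $D\subseteq A$ is a maximal abelian subalgebra that contains an approximate unit, is the range of a faithful conditional expectation, and whose normalisers generate $A$. Every Cartan pair has the form $(C^*_r(G,\Sigma),C_0(G^{(0)}))$ for a twisted \'etale groupoid $(G,\Sigma)$, its Weyl twist \cite{Re}. A Cartan subalgebra is a \emph{C*-diagonal} if its pure states extend uniquely to $A$.

We use Kumjian's criterion \cite{Ku1}, \cite[\S5]{Re}. A unital abelian subalgebra $D\subseteq A$ is a C*-diagonal if there is a faithful conditional expectation onto $D$ whose kernel is the closed span of normalisers $n$ with $n^2=0$.

\subsection{Equivariant $KK$-theory}

We write $S=C_0(\R)$, $S^k=C_0(\R^k)$ and $S^kB=S^k\otimes B$. Kasparov products are written as compositions, and matrix algebras with trivial action are often suppressed from $KK$-classes. We put $K^H_*(B)=KK^H_*(\C,B)\cong K_*(B\rtimes H)$.

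The category $KK^\Gamma$ is triangulated, and $c_0$-direct sums are coproducts \cite{MNe}. A homomorphism $f:A\to B$ has the mapping cone
\[
C_f=\{(a,b)\in A\oplus C_0((0,1],B): b(1)=f(a)\},
\]
with inclusion $\iota:SB\to C_f$. We have $[\iota]\circ S[f]=0$, and every class $\lambda$ with $\lambda\circ S[f]=0$ factors through $[\iota]$. For $H\le\Gamma$ and an $H$-algebra $P$, restriction to the summand over the trivial coset is a bijection
\begin{equation}\label{eq:adj}
KK^\Gamma(\Ind_H^\Gamma P,B)\cong KK^H(P,B).
\end{equation}

The class $\fB^H$ is localising: it is closed under cones, countable direct sums and retracts \cite[Theorem~3.10]{DEM}. It is generated by the algebras $C(H/L)$ with $L\le H$ cyclic, and an action belongs to $\fB^H$ if and only if its restrictions to cyclic subgroups $L$ belong to $\fB^L$. These two facts are \cite[Corollaries~3.2 and~3.3]{MNa} and rest on \cite{AK}. In particular, an object of $\fB^H$ is zero if $K_*^L$ vanishes on it for all $L\le H$.

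A class in $KK^\Gamma$ is a \emph{weak equivalence} if it is invertible in $KK^H$ for all finite $H\le\Gamma$. Applying the last remark to a cone gives the following.

\begin{lemma}\label{lem:weak}
Suppose that, for every finite $H\le\Gamma$, the $\Gamma$-algebras $B$ and $B'$ belong to $\fB^H$ and $f\in KK^\Gamma(B,B')$ is bijective on $K^H_*$. Then $f$ is a weak equivalence.
\end{lemma}

Let $\CI\subseteq KK^\Gamma$ be the localising subcategory generated by the algebras induced from finite subgroups. If $A\in\CI$, then $KK^\Gamma(A,-)$ turns weak equivalences into bijections. Hence weak equivalences between objects of $\CI$ are invertible. The subcategory $\CI$ contains all proper $\Gamma$-algebras, and it is all of $KK^\Gamma$ if $\Gamma$ has the Haagerup property, for instance if $\Gamma$ is amenable; see \cite[Corollary~7.3 and Theorem~8.5]{MNe} and \cite{HK}.

We write $\fB^\Gamma$ for the class of objects of $\CI$ whose restrictions to finite cyclic subgroups $H$ lie in $\fB^H$. For finite $\Gamma$ this agrees with the earlier notation. For amenable $\Gamma$, membership in $\fB^\Gamma$ is condition (i).

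\subsection{Actions on Kirchberg algebras}

A Kirchberg algebra is unital or stable \cite{Zh}. Its crossed product by an outer action of a finite group is again a Kirchberg algebra \cite{Ki,Je}. An action on a nuclear C*-algebra is amenable if and only if its reduced crossed product is nuclear \cite[Th\'eor\`eme~4.5]{AD}.

\begin{theorem}[{\cite[Theorem~6.2 and Corollary~6.4]{GS}}]\label{thm:GS}
Let $A$ and $A'$ be Kirchberg algebras with amenable outer actions of an exact group $\Gamma$, and let $x\in KK^\Gamma(A,A')$ be invertible. If both algebras are stable, or if both are unital and $x_*[1]=[1]$ in $K_0(A')$, then $x$ is induced by a cocycle conjugacy. If $\Gamma$ is finite, both algebras are unital and $x_*[1]=[1]$ in $K_0^\Gamma(A')$, then $x$ is induced by a conjugacy.
\end{theorem}

An action $\alpha$ of $\Z_n$ on a unital algebra $A$ is \emph{strongly approximately inner} if the generator acts by a pointwise limit of automorphisms $\Ad u_m$ with unitaries $u_m\in A^\alpha$. Approximately representable actions have this property; see \cite[Definition~3.6]{Iz}.

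\subsection{Fell algebras and thin homomorphisms}

A positive element $a\in B$ is \emph{abelian} if $\overline{aBa}$ is commutative. Equivalently, $a$ has rank at most one in every irreducible representation. The ideal generated by an abelian element has Hausdorff spectrum.

A \emph{Fell algebra} is a C*-algebra generated as an ideal by abelian elements. Fell algebras are of type I, and they are closed under passing to ideals, direct sums and tensor products. The continuous-trace algebras are exactly the Fell algebras with Hausdorff spectrum. In a continuous-trace algebra, a positive element of the Pedersen ideal has bounded rank, and its trace is a continuous, compactly supported function on the spectrum. See \cite[\S\S5.6, 6.1]{Pe} and \cite{HKS}.

\begin{definition}
A homomorphism $f:A\to B$ of Fell algebras is \emph{thin} if, for every irreducible representation $\pi$ of $B$, the representation $\pi\circ f$ is zero or irreducible on its essential subspace.
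\end{definition}

Composites and tensor products of thin homomorphisms are thin. So are inclusions of hereditary subalgebras, and homomorphisms into a direct sum whose components are thin. A thin homomorphism maps abelian elements to abelian elements.

\begin{lemma}\label{lem:cone}
Let $f:\bigoplus_iA_i\to B$ be a homomorphism of Fell algebras whose restriction to each $A_i$ is thin. Then $C_f$ is a Fell algebra.
\end{lemma}

\begin{proof}
The ideal $SB$ is generated by abelian elements. If $a\in A_i$ is abelian, then so is $(a,\,t\mapsto tf(a))\in C_f$, and these elements generate $C_f/SB$ as an ideal.
\end{proof}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and extend functions in $C_0(0,1)$ by zero to $\R$. The homomorphism
\[
\bott:S\cong C_0(0,1)\to S^3\otimes M_2,\qquad \bott(g)(t,s,y)=g(t\sigma_1+s\sigma_2+y\sigma_3),
\]
represents the Bott generator. It is thin, since the eigenvalues of $t\sigma_1+s\sigma_2+y\sigma_3$ are $\pm|(t,s,y)|$. Let $\beta\in KK(\C,S^2)$ be the invertible class with $S\beta=[\bott]$.

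\section{Fell algebras and the equivariant bootstrap class}\label{sec:fell}

We first work with a finite group $H$.

\begin{definition}\label{def:geo}
Let $P$ and $B$ be Fell $H$-algebras. A class $\xi\in KK^H(P,B)$ is \emph{geometric} if there are $k\ge0$, a Fell $H$-algebra $B'$ and thin homomorphisms
\[
j:S^kB\to B',\qquad \psi:S^kP\to B'
\]
such that $[j]$ has a left inverse in $KK^H$ and $[j]\circ S^k\xi=[\psi]$.
\end{definition}

By suspending, we may always increase $k$. Classes of thin homomorphisms are geometric, and $\xi$ is geometric if $S\xi$ is.

\begin{lemma}\label{lem:calc}
\begin{itemize}
\item[(a)] If $\xi$ is geometric, so is $\xi\otimes1_C$ for every Fell $H$-algebra $C$.
\item[(b)] If $i$ is thin, $[i]$ has a left inverse and $[i]\circ\xi$ is geometric, then $\xi$ is geometric.
\item[(c)] The inverse of an invertible geometric class is geometric.
\item[(d)] Composites of geometric classes are geometric.
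\item[(e)] In Definition~\ref{def:geo} one can always take $k=1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), tensor $j$ and $\psi$ with $\id_C$. For (b), replace $j$ by $j\circ S^ki$. For (c), interchange $j$ and $\psi$. For (e), make $k=2m+1$ odd, tensor $j$ and $\psi$ with $\id_{M_{2^m}}$, and precompose them with the thin equivalence $S\to S^k\otimes M_{2^m}$ obtained by iterating $\bott$.

For (d), let $\xi\in KK^H(P,B)$ be witnessed by $j,\psi$ with values in $B'$. Let $\eta\in KK^H(B,Q)$ be witnessed, for the same $k$, by $l:S^kQ\to Q'$ and $\chi:S^kB\to Q'$. The map $f=(j,\chi):S^kB\to B'\oplus Q'$ is thin, so $C_f$ is a Fell algebra. The inclusions $i_1:SB'\to C_f$ and $i_2:SQ'\to C_f$ are thin and satisfy $[i_1]\,S[j]+[i_2]\,S[\chi]=0$.

Let $r$ be a left inverse of $[j]$. The class $(-S([\chi]r),1)$ from $SB'\oplus SQ'$ to $SQ'$ annihilates $S[f]$. It therefore extends to $C_f$, and the extension is a left inverse of $[i_2]$. So $[i_2\circ Sl]$ has a left inverse, and
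\[
[i_2\circ Sl]\circ S^{k+1}(\eta\xi)=[i_2]\,S[\chi]\,S^{k+1}\xi=-[i_1\circ S\psi].
\]
The sign is absorbed by reflecting a suspension coordinate.
\end{proof}

The next lemma is a splitting principle that is applied only over an open subset of the spectrum. Let $B$ be a continuous-trace $H$-algebra with spectrum $X$ and irreducible representations $\pi_x$. Let $N\subseteq X$ be open and invariant, and let $p(x)\in\pi_x(B)$, $x\in N$, be an invariant continuous field of projections of rank $n\ge1$. The space
\[
\mathbb P=\{(x,e): x\in N,\ e\le p(x)\text{ a rank one projection}\}
\]
is a bundle over $N$ with fibre $\C P^{n-1}$. Give $X'=\mathbb P\sqcup(X\setminus N)$ the topology of the spectrum of $C_0(\mathbb P)+C_0(X)$. Let $B'$ be the pullback of $B$ along the proper map $X'\to X$. It is a continuous-trace $H$-algebra with spectrum $X'$, and the canonical map $j:B\to B'$ is thin.

\begin{lemma}\label{lem:split}
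The class $[j]$ has a left inverse in $KK^H$.
\end{lemma}

\begin{proof}
Let $I\subseteq B$ and $I'\subseteq B'$ be the ideals with spectra $N$ and $\mathbb P$. The fibrewise Dolbeault operator gives a left inverse $r$ of $[j|_I]\in KK^H(I,I')$, as follows. Let $Y\to N$ be the principal $PU(n)$-bundle of isomorphisms $M_n\to p(x)\pi_x(B)p(x)$, and let $I_Y$ be the pullback of $I$ to $Y$. The Dolbeault operator of $\C P^{n-1}$ has equivariant index $1$, so it is a left inverse of the unital map $\C\to C(\C P^{n-1})$ in $KK^{PU(n)}$. Apply the functor
\[
KK^{PU(n)}\to KK^H,\qquad C\mapsto (I_Y\otimes C)\rtimes PU(n).
\]
Since $PU(n)$ acts freely on $Y$, this crossed product is naturally Morita equivalent to the fixed point algebra. Thus the functor takes the unital map to $j|_I$.

The map $j$ identifies $Q=B/I$ with $B'/I'$. Both extensions are equivariantly semisplit, because $Q$ is nuclear and $H$ is finite. So $j$ gives a morphism between the exact triangles
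\[
SQ\xrightarrow{\partial}I\to B\to Q\qquad\text{and}\qquad SQ\xrightarrow{\partial'}I'\to B'\to Q .
\]
As $r\partial'=r[j|_I]\partial=\partial$, the pair $(1_{SQ},r)$ extends to a morphism of triangles in the opposite direction, with third component $r'\in KK^H(B',B)$. By the five lemma, $r'[j]$ is invertible.
\end{proof}

\begin{proposition}\label{prop:ct}
If $B$ is a continuous-trace $H$-algebra, then every class in $KK^H(\C,B)$ or $KK^H(S,B)$ is geometric.
\end{proposition}

\begin{proof}
After suspending, it suffices to treat $\xi\in KK^H(S,B)$. Since $B\rtimes H\cong(B\otimes\cK(\ell^2H))^H$, the class $\xi$ is represented by an invariant unitary, that is, by a homomorphism $\phi:S\to B\otimes\cK((\ell^2H)^m)$. An invariant unit vector gives a thin equivalence from $B$ to this algebra. By Lemma~\ref{lem:calc}(b) we may assume that $\phi$ takes values in $B$.

For $x\in X$, let $\cH_x$ be the essential subspace of $\pi_x\circ\phi$. Call $n=\sup_x\dim\cH_x$ the \emph{rank} of $\phi$. Restricting $\phi$ to $C_0(-1,1)\cong S$ does not change its class and makes the rank finite, because $\phi(C_c(\R))$ lies in the Pedersen ideal. We prove that $[\phi]$ is geometric by induction on $n$, for all $B$ at once. If $n\le1$, then $\phi$ is thin.

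Let $n\ge2$. Write $\pi_x\phi(g)=g(h(x))$ with $h(x)$ self-adjoint on $\cH_x$, and let $p(x)$ be the projection onto $\cH_x$. Put $N=\{x:\dim\cH_x=n\}$.

Suppose that $x_0\in N$ and $\|h(x_0)\|<R$. Choose $g\in C_c(-R,R)$ equal to $1$ on the spectrum of $h(x_0)$. Then $\pi_x\phi(g)$ has rank at least $n$ for $x$ near $x_0$, so such $x$ lie in $N$ and satisfy $\|h(x)\|<R$. Hence $N$ is open, and near $x_0$ the fields $p$ and $h$ agree with elements of $\phi(C_c(\R))$. In particular they are continuous on $N$. Next choose $g\in C_c(\R)$ with $0\le g\le1$ and $g^{-1}(1)=[-1,1]$. Then
\[
\{x\in N:\|h(x)\|\le1\}=\{x\in X:\Tr\pi_x\phi(g)=n\}
\]
is compact. Fix an invariant real function $\rho\in C_c(N)$ which equals $2$ on this set.

Form $j:B\to B'$ as in Lemma~\ref{lem:split}, and put
\[
\psi_0=\big((j\circ\phi)\otimes\id\big)\circ\bott:\ C_0(0,1)\to B'\otimes S^2\otimes M_2 .
\]
At a point $(x',s,y)\in X'\times\R^2$ with $x'$ lying over $x$, the value of $\psi_0(g)$ is $g(h(x)\otimes\sigma_1+s\sigma_2+y\sigma_3)$, computed on $\cH_x\otimes\C^2$. For $\lambda\in[0,1]$ define $\psi_\lambda(g)$ by the same formula if $x\notin N$, and by
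\[
g\big(h(x)\otimes\sigma_1+(s-\lambda\rho(x)e)\otimes\sigma_2+y\sigma_3\big)\qquad\text{if }x'=(x,e)\in\mathbb P .
\]
The difference $\psi_\lambda(g)-\psi_0(g)$ is a continuous section with compact support in $[0,1]\times\mathbb P\times\R^2$. So $(\psi_\lambda)$ is an equivariant homotopy of homomorphisms into $B'\otimes S^2\otimes M_2$.

We claim that $\psi_1$ has rank less than $n$. At any point, the operator to which $g$ is applied is
\[
\begin{pmatrix}y&T^*\\T&-y\end{pmatrix},
\]
where $T=h(x)+i(s-\rho(x)e)$ if $x\in N$, and $T=h(x)+is$ otherwise. Its eigenvalues are $\pm(y^2+\mu^2)^{1/2}$, where $\mu$ runs through the singular values of $T$. If $n$ of the eigenvalues lie in $(0,1)$, then $x\in N$ and $\|T\|<1$. The real part of $T$ gives $\|h(x)\|<1$, so $\rho(x)=2$. The imaginary part gives $\|s-2e\|<1$. Since $0\ne e\ne p(x)$, this means $|s|<1$ and $|s-2|<1$, which is impossible. The claim follows.

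By induction, $[\psi_1]=([j]\otimes1)\circ([\phi]\otimes1_{S^2\otimes M_2})\circ[\bott]$ is geometric. Lemma~\ref{lem:calc}(b)--(d) allows us to cancel $[\bott]$, $[j]\otimes1$ and the factor $M_2$. So $S^2[\phi]$ is geometric, and hence so is $[\phi]$.
\end{proof}

\begin{proposition}\label{prop:geo}
Proposition~\ref{prop:ct} holds for every Fell $H$-algebra $B$.
\end{proposition}

\begin{proof}
Let $\xi$ be such a class. By continuity of $K$-theory, $\xi$ comes from an invariant ideal generated by finitely many abelian elements. We may thus assume that $B$ is generated as an ideal by an equivariant family of abelian elements $a_i$, indexed by a nonempty finite $H$-set $\Lambda$. Let $U_i\subseteq\widehat B$ be the spectrum of the ideal generated by $a_i$. It is open and Hausdorff. For $x\in\widehat B$ put $F(x)=\{i:x\in U_i\}$, a nonempty set.

Let $V=\C^\Lambda$. For $t\in V$ let $m(t)$ be the set of indices at which $\operatorname{Re}t_i$ is maximal. The set
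\[
W=\{(x,t)\in\widehat B\times V: m(t)\subseteq F(x)\}
\]
is invariant and open. It is also Hausdorff. Indeed, points with different $t$ are separated in $V$, and if $(x,t),(x',t)\in W$, then $x,x'\in U_i$ for any $i\in m(t)$. So the ideal $J\subseteq B\otimes C_0(V)$ with spectrum $W$ has continuous trace.

We show that $K^H_*$ vanishes on $(B\otimes C_0(V))/J$. Filter this quotient by the invariant ideals on whose spectra $|F(x)|\ge k$. The subquotients are direct sums of algebras induced from $B_F\otimes C_0(V_F)$, with the action of the stabiliser of $F$. Here $F$ is a nonempty proper subset of $\Lambda$, the algebra $B_F$ is the subquotient of $B$ with spectrum $\{x:F(x)=F\}$, and
\[
V_F=\{t:\delta(t)\le0\},\qquad \delta(t)=\max_{i\in F}\operatorname{Re}t_i-\max_{i\notin F}\operatorname{Re}t_i .
\]
Since $\delta(t+s1_F)=\delta(t)+s$ for real $s$, the space $V_F$ is equivariantly homeomorphic to $\delta^{-1}(0)\times(-\infty,0]$. Hence $C_0(V_F)$ is equivariantly contractible, which proves the vanishing.

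Let $\theta\in KK^H(\C,C_0(V))$ be the Bott class. It is invertible, and it is geometric by Proposition~\ref{prop:ct}. By the previous paragraph, $(1_B\otimes\theta)\circ\xi$ is the image of a class $\eta$ with values in $J$, and $\eta$ is geometric by Proposition~\ref{prop:ct}. Thus $\xi=(1_B\otimes\theta)^{-1}\circ[J\hookrightarrow B\otimes C_0(V)]\circ\eta$ is geometric by Lemma~\ref{lem:calc}.
\end{proof}

We can now attach cells, for an arbitrary countable group $\Gamma$.

\begin{lemma}\label{lem:kill}
Let $B$ be a Fell $\Gamma$-algebra, $A$ a $\Gamma$-algebra and $\kappa\in KK^\Gamma(B,A)$. There are a Fell $\Gamma$-algebra $B^+$ and classes $f\in KK^\Gamma(B,B^+)$ and $\kappa^+\in KK^\Gamma(B^+,A)$ such that
\begin{itemize}
\item[(1)] $\kappa^+f=\kappa$;
\item[(2)] $Sf$ is the class of a thin homomorphism $SB\to SB^+$;
\item[(3)] $f_*$ annihilates the kernel of $\kappa_*$ in $K^H_*(B)$, for every finite $H\le\Gamma$.
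\end{itemize}
\end{lemma}

\begin{proof}
Enumerate all finite subgroups $H_n$ together with classes $\xi_n\in KK^{H_n}(P_n,B)$, where $P_n\in\{\C,S\}$, such that $\kappa\xi_n=0$. There are countably many. Proposition~\ref{prop:geo} and Lemma~\ref{lem:calc}(e) give Fell $H_n$-algebras $B_n'$, thin homomorphisms $j_n:SB\to B_n'$ and $\psi_n:SP_n\to B_n'$, and classes $r_n$ such that
\[
r_n[j_n]=1,\qquad [j_n]\,S\xi_n=[\psi_n].
\]
Write $\Ind_n=\Ind_{H_n}^\Gamma$ and $\cH=\C\oplus\bigoplus_n\ell^2(\Gamma/H_n)$. Put
\begin{align*}
R&=\bigoplus_n(\Ind_nSB\oplus\Ind_nSP_n),\\
R'&=(SB\otimes\cK(\cH))\oplus\bigoplus_n\Ind_n(B_n'\otimes M_2).
\end{align*}
Let $\varepsilon_n:\Ind_nSB\cong SB\otimes C_0(\Gamma/H_n)\to SB\otimes\cK(\cH)$ be the diagonal embedding. Define $F:R\to R'$ to be $(\varepsilon_n,\Ind_n(j_n\otimes e_{11}))$ on $\Ind_nSB$, and $(0,\Ind_n(\psi_n\otimes e_{22}))$ on $\Ind_nSP_n$. These maps have orthogonal ranges, so $F$ is a homomorphism. It is thin on the summand over each coset, so $C_F$ is a Fell algebra by Lemma~\ref{lem:cone}.

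The summand $\C\subseteq\cH$ gives a thin equivalence $SB\to SB\otimes\cK(\cH)$. In $KK^{H_n}$ it agrees with the restriction of $\varepsilon_n$ to the trivial coset. Use this equivalence and \eqref{eq:adj} to define $\lambda\in KK^\Gamma(R',SA)$ by $S\kappa$ on the first summand and by $-S\kappa\circ r_n$ on the others. Under \eqref{eq:adj}, the components of $\lambda[F]$ are
\[
S\kappa-S\kappa\,r_n[j_n]=0\qquad\text{and}\qquad -S\kappa\,r_n[\psi_n]=-S(\kappa\xi_n)=0 .
\]
So $S\lambda$ extends to a class $\mu\in KK^\Gamma(C_F,S^2A)$.

Consider the thin homomorphism $f_0:S^2B\to S^2B\otimes\cK(\cH)\subseteq C_F$. It satisfies $\mu[f_0]=S^2\kappa$. Let $\iota_n:SB_n'\to C_F$ be the $H_n$-equivariant inclusion over the trivial coset. Since $S[F]$ becomes zero in $C_F$, we have $[f_0]=-[\iota_n]S[j_n]$ and $[\iota_n]S[\psi_n]=0$ in $KK^{H_n}$. Therefore $[f_0]\,S^2\xi_n=0$.

Finally, put $B^+=C_F\otimes M_2$, $f=[f_0]\circ(\beta\otimes1_B)$ and $\kappa^+=(\beta\otimes1_A)^{-1}\mu$. Then (1) and (3) hold, and $Sf$ is the class of the thin homomorphism $(Sf_0\otimes\id_{M_2})\circ(\bott\otimes\id_B)$.
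\end{proof}

\begin{theorem}\label{thm:real}
Let $A$ be a $\Gamma$-algebra, $P$ a Fell $\Gamma$-algebra and $u\in KK^\Gamma(P,A)$. There are a Fell $\Gamma$-algebra $B$, a class $\kappa\in KK^\Gamma(B,A)$ which is bijective on $K^H_*$ for all finite $H\le\Gamma$, and a thin homomorphism $\upsilon:S^2P\to B$ such that $\kappa\circ[\upsilon]\circ(\beta\otimes1_P)=u$.
\end{theorem}

\begin{proof}
Let $B_0$ be the direct sum of $P$ and countably many algebras of the form $\Ind_H^\Gamma\C$ or $\Ind_H^\Gamma S$. By \eqref{eq:adj}, we can choose these so that $u$ extends to a class $\kappa_0\in KK^\Gamma(B_0,A)$ which is surjective on every $K^H_*$. Iterating Lemma~\ref{lem:kill} gives Fell $\Gamma$-algebras $B_n$ and classes $f_n\in KK^\Gamma(B_n,B_{n+1})$ and $\kappa_n\in KK^\Gamma(B_n,A)$. The $\kappa_n$ induce isomorphisms $\varinjlim K^H_*(B_n)\cong K^H_*(A)$.

Represent $-Sf_n$ by a thin homomorphism $g_n$, using a reflection of $\R$ for the sign. Put $T=\bigoplus_nB_n$, and define $F:ST\to ST\otimes M_2$ on $SB_n$ by
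\[
F(b)=b\otimes e_{11}+g_n(b)\otimes e_{22}.
\]
The two terms lie in different direct summands, so $F$ is thin on $SB_n$. Hence $B=C_F$ is a Fell algebra. The class of $F$ is the suspension of $1-\mathrm{shift}$, which is injective on $K^H_*$. Consequently $K_*^H(B)=\varinjlim K^H_*(S^2B_n)$, and the classes $S^2\kappa_n$ extend to a class $\mu\in KK^\Gamma(B,S^2A)$. Take $\kappa=(\beta\otimes1_A)^{-1}\mu$, and let $\upsilon$ be the inclusion of $S^2P\subseteq S^2B_0$ as a corner in $S^2T\otimes M_2\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fell}]
Fell algebras are of type I, so (i) is necessary. If (i) holds, the class $\kappa$ of Theorem~\ref{thm:real}, with $P=0$, is a weak equivalence by Lemma~\ref{lem:weak}. It is invertible because $\Gamma$ is amenable.
\end{proof}

\section{Cuntz--Pimsner algebras and C*-diagonals}\label{sec:CP}

\begin{theorem}\label{thm:CP}
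Let $B$ be a Fell $\Gamma$-algebra, $\Omega$ a nonempty compact metrisable $\Gamma$-space and $\upsilon:S^2\otimes C(\Omega)\to B$ a thin homomorphism. There are an outer action of $\Gamma$ on a unital Kirchberg algebra $A'$, an invariant C*-diagonal $D\subseteq A'$, a unital equivariant embedding $\epsilon:C(\Omega)\to D$ and a class $\tau\in KK^\Gamma(B,A')$ with the following properties.
\begin{itemize}
\item[(a)] $D$ is a Cartan subalgebra of $A'\rtimes_r\Gamma$.
\item[(b)] For every finite $H\le\Gamma$, the class $\tau$ is bijective on $K^H_*$, and $\epsilon_*(y)=\tau_*\upsilon_*(\beta\times y)$ for all $y\in K^H_0(C(\Omega))$.
\item[(c)] If $\Gamma$ acts amenably on $\Omega$ and $B$ is a $\Gamma$-$C(\Omega)$-algebra, then the action on $A'$ is amenable.
\end{itemize}
\end{theorem}

\begin{proof}
We denote all actions of $\Gamma$ by $\alpha$.

\medskip\noindent\emph{Step 1: the correspondence.}
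Let $\mathbb S^2=\R^2\cup\{\infty\}$, and let $L$ be the line bundle with $[L]=1+\beta$ in $K^0(\mathbb S^2)$. Put
\[
M=C(\mathbb S^2\times\Omega),\qquad P=C_0(\R^2\times\Omega)\oplus C(\Omega),\qquad C^\flat=B\oplus M\oplus\bigoplus_{n\ge0}P_n,
\]
where each $P_n$ is a copy of $P$. By a correspondence \emph{from} $C_1$ \emph{to} $C_2$ we mean a Hilbert $C_2$-module with a nondegenerate left action of $C_1$. Let $E^\flat=\bigoplus_{k\in K}E^\flat_k$ be the direct sum of the following correspondences between summands of $C^\flat$.
\begin{itemize}
\item[(E1)] The identity correspondences from $P_n$ to $P_n$ and from $P_{n+1}$ to $P_n$, for all $n\ge0$.
\item[(E2)] Two correspondences from $C_0(\R^2\times\Omega)\subseteq P_0$: the one to $B$ given by $\upsilon$, and the one to $M$ given by the inclusion. Also the correspondence from $C(\Omega)\subseteq P_0$ to $M$ given by the sections of $L$ over $\mathbb S^2\times\Omega$.
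\item[(E3)] For $k=(\gamma,n)\in K_\infty:=\Gamma\times\N$, the module $\cH_{\pi_n}\otimes\overline{\alpha_\gamma(a_n)C^\flat}$, on which $B\oplus M$ acts from the left by $\pi_n\circ\alpha_\gamma^{-1}$.
\end{itemize}
In (E3), we fix a countable faithful family of irreducible representations $\pi$ of $B\oplus M$, and a countable set of abelian elements $a$ that contains $1_M$ and generates $C^\flat$ as an ideal. The sequence $(\pi_n,a_n)$ lists each pair $(\pi,a)$ infinitely often. The group $\Gamma$ acts on $E^\flat$. It preserves each summand in (E1) and (E2), and it permutes the summands in (E3) freely.

By \cite[Corollary~1.12]{DPS}, there is a minimal homeomorphism $\varphi$ of an infinite compact metric space $Z$ such that $\C\to C(Z)$ is a $KK$-equivalence. Let $C(Z)_\varphi$ be the module $C(Z)$ on which $f\in C(Z)$ acts from the left as $f\circ\varphi$. With the trivial action on $Z$, set
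\[
C=C^\flat\otimes C(Z),\qquad E_k=E^\flat_k\otimes C(Z)_\varphi,\qquad E=\bigoplus_kE_k .
\]
Write $C=\Cs\oplus J$, where $\Cs=(B\oplus M)\otimes C(Z)$ and $J=\bigoplus_nP_n\otimes C(Z)$. The left action on $E$ is injective. The ideal $J$ acts by compact operators, and no nonzero element of $\Cs$ does, because of the repetitions in (E3). Thus $J$ is Katsura's ideal. Let $\cO\supseteq C,E$ be the Cuntz--Pimsner algebra. It is nuclear \cite[Corollary~7.4]{Ka1} and carries an action of $\Gamma$.

For a finite word $\mu$ in $K$, let $E_\mu\subseteq\cO$ be the corresponding tensor product of the $E_k$, with $E_\emptyset=C$. Then $\cO$ is the closed span of the sets $E_\mu E_\nu^*$. We have $E_\mu^*E_\nu=0$ unless $\mu$ and $\nu$ are \emph{comparable}, meaning that one is an initial segment of the other. Moreover $C(Z)$ sits in the multiplier algebra of $\cO$, and
\begin{equation}\label{eq:twist}
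f\xi=\xi\,(f\circ\varphi^{|\mu|})\qquad(f\in C(Z),\ \xi\in E_\mu).
\end{equation}

The Fock representation on $\cF=\bigoplus_\mu E_\mu\Cs$ is covariant, since $J\Cs=0$, and it admits a gauge action. It is injective on $C$: the ideal $\Cs$ acts faithfully on $E_\emptyset\Cs$, and $P_n\otimes C(Z)$ acts faithfully on the summands whose words descend to $P_0$ along (E1) and then pass to $M$ along (E2). So $\cO$ acts faithfully on $\cF$, by the gauge-invariant uniqueness theorem \cite[Theorem~6.4]{Ka1}.

Let $p=1_M\otimes1\in C$, an invariant abelian projection. The summands in (E3) for which $\pi_n$ is a character of $M$ show that the ideal of $\cO$ generated by $p$ contains $C$. So $p$ is full. Define
\[
A'=p\cO p,\qquad X_\mu=pE_\mu,\qquad D=\overline{\operatorname{span}}\bigcup_\mu X_\mu X_\mu^* .
\]
Let $\epsilon$ be the inclusion $C(\Omega)\subseteq pC\subseteq D$. Let $\tau$ be the class of $B\to C\subseteq\cO$, followed by the inverse of the equivalence $A'\subseteq\cO$. Since $\Gamma$ permutes the spaces $X_\mu$, it preserves $D$.

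\medskip\noindent\emph{Step 2: $D$ is a C*-diagonal.}
Let $\pi$ be an irreducible representation of $C$. The representation of $C$ on $E_k\otimes_\pi\cH_\pi$ is zero or irreducible for every $k$. This is where we use that $\upsilon$ is thin and that the $a_n$ are abelian. By induction the same holds for every $E_\mu$. As $p$ is abelian, $X_\mu\otimes_\pi\cH_\pi$ has dimension at most one. Hence the adjointable operators on $X_\mu\Cs$ commute with each other.

The algebra $A'$ acts faithfully on $p\cF=\bigoplus_\mu X_\mu\Cs$. Let $n=\xi\eta^*$ with $\xi\in X_\mu$ and $\eta\in X_\nu$. Such elements span a dense subspace of $A'$. The operator $n$ maps the summand with index $\nu\lambda$ into the one with index $\mu\lambda$, and it kills the summands whose index does not begin with $\nu$. It follows that $D$ is a C*-algebra of block diagonal operators, so it is commutative. Compression to the block diagonal fixes $n$ if $\mu=\nu$ and kills it otherwise. It is therefore a faithful conditional expectation $A'\to D$, and its kernel is the closed span of the elements $n$ with $\mu\ne\nu$.

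Each $n$ normalises $D$. Indeed, let $d=\zeta\zeta'^*$ with $\zeta,\zeta'\in X_\lambda$. If $\lambda=\nu\lambda'$, then $n\zeta,n\zeta'\in X_{\mu\lambda'}$, so $ndn^*\in D$. If $\nu=\lambda\nu'$, then $\eta^*d\eta\in C$, so $ndn^*\in X_\mu X_\mu^*$. Otherwise $ndn^*=0$. The same applies to $n^*$.

If $\mu\ne\nu$ have the same length, then $n^2=0$. If $m=|\mu|-|\nu|\ne0$, then $fn=n\,(f\circ\varphi^m)$ by \eqref{eq:twist}. As $\varphi$ has no periodic points, there is a finite partition of unity $(f_l)$ on $Z$ with $f_l\cdot(f_l\circ\varphi^m)=0$. Then $n=\sum_lf_ln$ is a sum of normalisers of square zero. By Kumjian's criterion, $D$ is a C*-diagonal.

\medskip\noindent\emph{Step 3: $A'$ is simple and purely infinite.}
Let $\Phi:\cO\to\Cs$ be the compression to the summand $E_\emptyset\Cs$ of $\cF$. For $y\in\cO$ and contractions $s_k,s_k'\in E_k$, we have
\[
s_k^*(y-\Phi(y))s_k'\to0\qquad\text{as $k\to\infty$ in $K_\infty$}.
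\]
It suffices to check this for $y\in E_\mu E_\nu^*$. If $\mu$ or $\nu$ is nonempty, then $\Phi(y)=0$, and $s_k^*ys_k'=0$ for all but at most one $k$. If both are empty, then $y-\Phi(y)\in J$, and $JE_k=0$ for $k\in K_\infty$.

Now let $b\in A'$ be nonzero. Choose $\zeta\in X_\mu\Cs$ and $\zeta'\in X_\nu\Cs$ such that $c=\langle\zeta,b\zeta'\rangle=\Phi(\zeta^*b\zeta')$ is nonzero. Regard $c$ as a function $Z\to B\oplus M$. Choose $\pi$ in our faithful family, and unit vectors $v,v'\in\cH_\pi$, such that
\[
f(z)=\langle v,\pi(c(\varphi(z)))v'\rangle
\]
is a nonzero function. Let $k$ run through the infinitely many indices $(1,n)$ with $(\pi_n,a_n)=(\pi,1_M)$. Put $s_k=v\otimes p$ and $s_k'=v'\otimes p$ in $E_k$. Then $s_k^*cs_k'=fp$, and hence
\begin{equation}\label{eq:limit}
w_k^*bw_k'\to fp\ne0,\quad\text{where } w_k=\zeta s_k\in X_{\mu k}p,\ \ w_k'=\zeta's_k'\in X_{\nu k}p .
\end{equation}
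If $b\ge0$, we may take $\zeta=\zeta'$ and $v=v'$. Then $w_k=w_k'$ and $f\ge0$.

Taking for $\pi$ a character of $M$, the elements $1\otimes p\in E_k$ give isometries $t_1,t_2,\ldots\in A'$ with $t_l^*gt_m=\delta_{lm}(g\circ\varphi)p$ for $g\in C(Z)$. For $x=\sum_{l=1}^Nt_lt_1^{l-1}$ we get $x^*fx=\sum_{l=1}^N(f\circ\varphi^l)p$. If $b\ge0$, this is invertible in $A'$ for large $N$, by minimality. By \eqref{eq:limit}, $x^*w_k^*bw_kx$ is then invertible for large $k$. So for every nonzero $b\ge0$ there is $y\in A'$ with $y^*by=p$. As $A'\ne\C$, it is a Kirchberg algebra.

\medskip\noindent\emph{Step 4: property {\rm(a)} and outerness.}
Let $\gamma\ne1$, and suppose that a nonzero $b\in A'$ satisfies $db=b\alpha_\gamma(d)$ for all $d\in D$. Take $w_k,w_k'$ as in \eqref{eq:limit}, and let $d_k=w_kw_k^*\in D$. For large $k$ we have $w_k^*bw_k'\ne0$, and so
\[
0\ne d_kbw_k'=b\,\alpha_\gamma(d_k)w_k' .
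\]
Hence the words $(\gamma\mu)(\gamma k)$ and $\nu k$ are comparable. If they have the same length, then $\gamma k=k$, which is false. Otherwise $\gamma k$ is a letter of $\nu$, or $k$ is a letter of $\gamma\mu$, and this fails for large $k$. So there is no such $b$.

Comparing Fourier coefficients, we see that $D$ is maximal abelian in $A'\rtimes_r\Gamma$. It is regular there and the range of a faithful conditional expectation, which proves (a). If $\alpha_\gamma=\Ad u$ with $\gamma\ne1$, then $b=u^*$ would satisfy the relation above. So the action is outer.

\medskip\noindent\emph{Step 5: properties {\rm(b)} and {\rm(c)}.}
Let $H\le\Gamma$ be finite. By \cite{HN}, $\cO\rtimes H$ is the Cuntz--Pimsner algebra of $E\rtimes H$, whose Katsura ideal is $J\rtimes H$. So \cite[Theorem~8.6]{Ka1} gives an exact sequence
\[
\cdots\to K^H_*(J)\xrightarrow{\,1-[E]\,}K^H_*(C)\to K^H_*(\cO)\to K^H_{*+1}(J)\to\cdots .
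\]
The factor $C(Z)$ can be dropped, since $\C\to C(Z)$ is a $KK$-equivalence that is invariant under $\varphi$. By (E1), the map $[E]-1$ sends $K^H_*(P_{n+1})$ identically onto $K^H_*(P_n)$. By (E2), its restriction to $K^H_*(P_0)$ is
\[
(\beta\times y,\ y')\mapsto\big(\upsilon_*(\beta\times y),\ \beta\times y+[L]\times y'\big)\in K^H_*(B)\oplus K^H_*(M),
\]
for $y,y'\in K^H_*(C(\Omega))$. Since $\beta$ and $[L]$ form a basis of $K^0(\mathbb S^2)$, the second component is an isomorphism onto $K^H_*(M)$. Therefore $1-[E]$ is injective, and $K^H_*(B)$ maps isomorphically onto its cokernel $K_*^H(\cO)$. In this cokernel,
\[
1\times y=[L]\times y-\beta\times y=\upsilon_*(\beta\times y).
\]
This proves (b).

Under the assumptions of (c), $C$ is a nuclear $\Gamma$-$C(\Omega)$-algebra, so its full crossed product is nuclear \cite{AD}. The Toeplitz algebra of the correspondence $E\rtimes\Gamma$ over $C\rtimes\Gamma$ is then nuclear \cite[Theorem~7.2]{Ka1}. It has $\cO\rtimes_r\Gamma$ as a quotient, and $A'\rtimes_r\Gamma$ is a corner of this quotient.
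\end{proof}

\section{Invariant Cartan subalgebras and the UCT}\label{sec:inv}

We begin with the necessary condition. The proof is an equivariant version of that of \cite[Theorem~3.1]{BL1}.

\begin{proposition}\label{prop:nec}
Let $A$ be a $\Gamma$-algebra with an invariant Cartan subalgebra such that $A\rtimes_r\Gamma$ is nuclear. Then $A\in\fB^\Gamma$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts on the Weyl twist $(G,\Sigma)$, and $A\rtimes_r\Gamma$ is a twisted C*-algebra of $\tilde G=\Gamma\ltimes G$ \cite[proof of Proposition~3.4]{BL1}. So $\tilde G$ is amenable \cite[Theorem~5.4]{Ta}.

We use the following results of Tu \cite[\S\S7, 9 and the proof of Lemme~10.6]{Tu}, in the form recalled in \cite[proof of Theorem~3.1]{BL1}. There are a proper $\tilde G$-space $W$ and a $W\rtimes\tilde G$-algebra $\cA$ such that $C_0(G^{(0)})$ is a retract of $\cA$ in $KK^{\tilde G}$. Moreover, $\cA$ is the closure of an increasing union of $W\rtimes\tilde G$-subalgebras $\cA_n$ of type I.

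The locally compact groupoid $\Sigma$ has a $\Gamma$-invariant Haar system, and it acts on every $\tilde G$-algebra through $\Sigma\to G\subseteq\tilde G$. The group $\Gamma$ acts on the resulting crossed products. It acts in the same way on the descent $(\mathcal E\rtimes\Sigma,F\otimes1)$ of a $\tilde G$-equivariant cycle $(\mathcal E,F)$, and $F\otimes1$ is invariant up to locally compact operators, because the elements of $\Gamma$ give bisections of $\tilde G$. Descent along $\Sigma$ is therefore a functor $KK^{\tilde G}\to KK^\Gamma$. Hence $C^*(\Sigma)$ is a retract of $\cA\rtimes\Sigma$ in $KK^\Gamma$. So is $A$, since it is an invariant direct summand of $C^*(\Sigma)$ under the Fourier decomposition along the central circle.

The group $\Gamma$ acts properly on $W/G$, and $\cA\rtimes\Sigma$ is a $\Gamma$-$C_0(W/G)$-algebra. So it lies in $\CI$. Since $\Sigma$ acts properly on $W$, the algebras $\cA_n\rtimes\Sigma$ are of type I \cite[Proposition~10.3]{Tu}. For finite $H\le\Gamma$, their inductive limit $\cA\rtimes\Sigma$ is their homotopy colimit in $KK^H$, by nuclearity \cite{MNe}. Thus it lies in $\fB^H$. Both classes are closed under retracts.
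\end{proof}

\begin{proposition}\label{prop:model}
Let $\Gamma$ be exact, $A\in\fB^\Gamma$, $\Omega$ a nonempty finite $\Gamma$-set and $u\in KK^\Gamma(C(\Omega),A)$. There are
\begin{itemize}
\item an amenable outer action on a unital Kirchberg algebra $A'$,
\item an invariant C*-diagonal $D\subseteq A'$ which is Cartan in $A'\rtimes_r\Gamma$,
\item a unital equivariant embedding $\epsilon:C(\Omega)\to D$, and
\item an invertible class $x\in KK^\Gamma(A,A')$,
\end{itemize}
such that $x_*u_*=\epsilon_*$ on $K_0^H(C(\Omega))$ for all finite $H\le\Gamma$.
\end{proposition}

\begin{proof}
Take $B$, $\kappa$ and $\upsilon$ from Theorem~\ref{thm:real}, with $P=C(\Omega)$. By exactness, $\Gamma$ acts amenably on a compact metrisable space \cite[Theorem~5.1.7]{BO}. Following Higson \cite[\S3]{Hi}, let $Y$ be the space of probability measures on it. The action on $Y$ is amenable, and $Y$ is $H$-equivariantly contractible for every finite $H$. (For amenable $\Gamma$ one can let $Y$ be a point.)

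Apply Theorem~\ref{thm:CP} to $B\otimes C(Y)$, $\Omega\times Y$ and $\upsilon\otimes\id$. The resulting action on $A'$ is amenable, by the proof of part (c), since the coefficient algebra $C$ is a $\Gamma$-$C(Y)$-algebra. Restrict $\epsilon$ to $C(\Omega)$, and let $\tau'$ be the composite of $B\to B\otimes C(Y)$ with $\tau$.

By Proposition~\ref{prop:nec}, $A'\in\fB^\Gamma$. So $\kappa$ and $\tau'$ are weak equivalences, by Lemma~\ref{lem:weak}. Since $A\in\CI$, there is $s\in KK^\Gamma(A,B)$ with $\kappa s=1$. Then $x=\tau's$ is a weak equivalence between objects of $\CI$, so it is invertible. On $K_0^H$ we have
\[
x_*u_*(y)=\tau'_*\kappa_*^{-1}u_*(y)=\tau'_*\upsilon_*(\beta\times y)=\epsilon_*(y).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\alpha$ be an amenable outer action of a countable exact group $\Gamma$ on a Kirchberg algebra $A$. Then conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main} are each equivalent to $A\in\fB^\Gamma$. If $\Gamma$ has the Haagerup property, they are equivalent to {\rm(i)}.
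\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). A cocycle perturbation changes neither the $KK^\Gamma$-class nor the crossed product, so (iii) implies $A\in\fB^\Gamma$ by Proposition~\ref{prop:nec}.

Let $A\in\fB^\Gamma$, and apply Proposition~\ref{prop:model} with $\Omega$ a point. If $A$ is unital, let $u$ be the class of $\C\to A$. Then $x_*[1]=[1]$, and Theorem~\ref{thm:GS} gives a cocycle conjugacy between $A$ and $A'$. If $A$ is stable, take $u=0$. We obtain a cocycle conjugacy between $A$ and $A'\otimes\cK$, and the latter has the invariant diagonal $D\otimes c_0$. In both cases (ii) holds. The last sentence follows from $\CI=KK^\Gamma$.
\end{proof}

For finite abelian $\Gamma$, the crossed product with its dual action is a functor $KK^\Gamma\to KK^{\hat\Gamma}$ \cite{BaS}. It preserves type I algebras. By Takai duality, $A\in\fB^\Gamma$ if and only if $A\rtimes\Gamma\in\fB^{\hat\Gamma}$. If $A$ is simple and unital and the action is outer, then the dual action is outer too, because $A$ has trivial relative commutant in $A\rtimes\Gamma$.

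\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i)--(iii) are equivalent by Theorem~\ref{thm:exact}, and (iv) implies (iii). Let $\Gamma$ be finite and assume (i).

If $A$ is nonunital, then $A^\alpha$ is a nonunital Kirchberg algebra, hence stable, and it contains an approximate unit of $A$. So $(A,\alpha)\cong(qAq\otimes\cK,\alpha\otimes\id)$ for some projection $q\in A^\alpha$. We may therefore assume that $A$ is unital. In the proof of Theorem~\ref{thm:exact} we then have $x_*[1]=[1]$ in $K_0^\Gamma(A')$, so Theorem~\ref{thm:GS} provides a conjugacy. Thus (ii) holds for $\alpha$ itself.

Now let $\Gamma$ also be abelian. We deduce (iv) by the duality argument of \cite[Theorem~4.12]{BL2}. The dual action on the Kirchberg algebra $\tilde A=A\rtimes\Gamma$ is outer and lies in $\fB^{\hat\Gamma}$. Apply Proposition~\ref{prop:model} to it, with $\Omega=\hat\Gamma$ and with $u$ the class of the unital inclusion $C(\hat\Gamma)=C^*(\Gamma)\subseteq\tilde A$. By Theorem~\ref{thm:GS}, $x$ is induced by a conjugacy. Let $e\in C^*(\Gamma)$ be the projection of the trivial representation. We obtain a C*-diagonal $D\subseteq\tilde A$ which is Cartan in $\tilde A\rtimes\hat\Gamma$, and a nonzero projection $q\in D$ with $[q]=[e]$ in $K_0(\tilde A)$.

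Choose $v\in\tilde A$ with $v^*v=q$ and $vv^*=e$. Then $vDv^*$ is a C*-diagonal of $e\tilde Ae$ and a Cartan subalgebra of $e(\tilde A\rtimes\hat\Gamma)e$. Takai duality identifies the inclusion of these two algebras with $A^\alpha\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
(a) Write $H=\Z_n=\langle g\rangle$. If (i) holds, then $A\rtimes H$ is $KK$-equivalent to a type I algebra, so it satisfies the UCT. Conversely, assume that $A\rtimes H$ satisfies the UCT.

We first show that $A\rtimes L$ satisfies the UCT for every $L\le H$. Let $L\times\Z$ act on $A$ through the surjection $(l,k)\mapsto lg^k$ onto $H$, whose kernel is infinite cyclic. Then $A\rtimes(L\times\Z)$ is the section algebra of a locally trivial bundle over the circle with fibre $A\rtimes H$ \cite{OP}. So it is nuclear and satisfies the UCT. Choose unitaries $u_m\in A^\alpha$ with $\Ad u_m\to\alpha_g$. They commute with the canonical unitaries of $L$. Hence they define a homomorphism from $A\rtimes(L\times\Z)$ to the sequence algebra of $A\rtimes L$ which extends the standard embedding of $A\rtimes L$. In other words, $A\rtimes L\subseteq A\rtimes(L\times\Z)$ is sequentially split. For such inclusions, nuclearity together with the UCT passes to the subalgebra \cite[Theorem~2.10]{BS}.

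We now prove $A\in\fB^H$ by induction on $n$, the case $n=1$ being clear. The restrictions of $\alpha$ to proper subgroups $L$ satisfy our hypotheses, so they lie in $\fB^L$. Take $\kappa\in KK^H(B,A)$ from Theorem~\ref{thm:real}, and let $Q$ be its cone. Then $K_*^L(Q)=0$ for all $L\le H$, and $Q\cong0$ in $KK^L$ for all proper subgroups $L$.

Let $\chi$ be a character of $H$ of prime order $p$, and let $\C_\chi$ be the corresponding representation. The algebra $C_0(\C_\chi\setminus\{0\})$ is an extension of suspensions of $C(H/\ker\chi)$, so its tensor product with $Q$ vanishes in $KK^H$. Hence evaluation at $0$ is an equivalence $Q\otimes C_0(\C_\chi)\to Q$. By Bott periodicity, $1-\chi\in R(H)$ acts invertibly on $Q$. Since $(1-\chi)^p\in pR(H)$, so does $p$. This holds for all primes dividing $n$, and therefore $Q\cong Q\otimes M_{n^\infty}$ \cite[Proposition~4.3]{MNa}.

The action $\alpha\otimes\id$ on $A\otimes M_{n^\infty}$ is outer and approximately representable \cite[Lemma~3.10]{Iz}; see also \cite[Remark~4.14]{BL2}. Its crossed product absorbs $M_{n^\infty}$ and satisfies the UCT. By the theorem of Barlak and Li \cite[Theorem~1.2]{BL2}, it preserves a Cartan subalgebra. So $A\otimes M_{n^\infty}\in\fB^H$ by Proposition~\ref{prop:nec}. Also $B\otimes M_{n^\infty}\in\fB^H$, and thus $Q\cong Q\otimes M_{n^\infty}\in\fB^H$. Since all groups $K^L_*(Q)$ vanish, $Q\cong0$. Hence $A\cong B\in\fB^H$.

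(b) Actions with the Rokhlin property are outer, and the property passes to subgroups. For a cyclic subgroup $H$, the dual action on $A\rtimes H$ is outer and approximately representable \cite[Lemma~3.8]{Iz}. Its crossed product is $A\otimes M_{|H|}$, which satisfies the UCT. By (a), $A\rtimes H\in\fB^{\hat H}$, and so $A\in\fB^H$. Now apply Theorem~\ref{thm:main}.
\end{proof}

We close by showing that outerness and the cocycle perturbation are both needed in Theorem~\ref{thm:main}.

\begin{example}\label{ex}
Let $F\cong A_5$ be the icosahedral subgroup of $\operatorname{Aut}(M_2)=PU(2)$. Its preimage $\tilde F\subseteq SU(2)$ is a perfect group that spans $M_2$.

(1) The action of $F$ on the first factor of $M_2\otimes\cO_\infty$ belongs to $\fB^F$, but it preserves no Cartan subalgebra. Suppose it did. Then $\tilde F$ would consist of normalisers. Normalisers are supported on bisections \cite[Proposition~4.8]{Re}, so in a regular representation of the Weyl twist, $\tilde F$ would permute the lines of the standard orthonormal basis. The orbit of one line spans a cyclic $M_2$-module, so it has at most four elements. Since $\tilde F$ is perfect and $S_4$ is solvable, the line is fixed. This gives a one-dimensional unital representation of $M_2$, which is absurd.

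(2) Let $\Gamma$ be the group of eventually constant sequences in $F$. It is locally finite, hence amenable. Let $F$ act on $\cO_\infty$ by permuting the generators freely. This action is outer and preserves the standard Cartan subalgebra. Let $\Gamma$ act on
\[
M_2\otimes\bigotimes_{n\ge1}\cO_\infty\cong M_2\otimes\cO_\infty ,
\]
with the limit of a sequence acting on $M_2$ and its $n$th term acting on the $n$th copy of $\cO_\infty$. This action is outer. On a finite cyclic subgroup it is a cocycle perturbation of the action that is trivial on $M_2$, and the latter preserves a Cartan subalgebra. So (i) holds, by Proposition~\ref{prop:nec}.

However, for $g\in F$ the automorphisms given by the sequences $(1,\ldots,1,g,g,\ldots)$ converge pointwise to $g\otimes\id$. A $\Gamma$-invariant Cartan subalgebra would therefore be invariant under the action in (1). So none exists.
\end{example}

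\end{document}
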